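\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{Dimension Reduction for \texorpdfstring{$k$}{k}-Median and \texorpdfstring{$k$}{k}-Means in Every \texorpdfstring{$\ell_p$}{lp}, \texorpdfstring{$p<\infty$}{p finite}}
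\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $(k,z)$-clustering problem asks to split $n$ points into $k$ clusters, each with a center, so as to minimize the sum of $z$-th powers of the distances to the centers. It includes $k$-median and $k$-means. Makarychev, Makarychev, and Razenshteyn showed that a Euclidean input can be mapped to a dimension independent of $n$ while the cost of every $k$-partition changes by a factor of at most $1\pm\eps$. We prove that this is possible in $\ell_p$, for all $z\ge1$, exactly when $p<\infty$.

Our first result is that for $1<p<\infty$ and fixed $\eps$, preserving all $k$-partitions of arbitrarily many points requires no more dimensions than nearly preserving the distances among $k^{O(1)}$ points. Together with a recent embedding theorem of OpenAI, this gives target dimension $k^{o(1)}$.

Our second result is a polynomial-time map into dimension $\tilde O(k)\cdot\poly(1/\eps)$ for every $1\le p<\infty$. In $\ell_1$, the exponent of $k$ is optimal as $\eps\to0$. Both maps are nonlinear, and we show that for $p>\max\{2,z\}$ linear maps need dimension $n^{\Omega(1)}$. In $\ell_\infty$, every map needs dimension $\Omega(n)$, already for two clusters.
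\end{abstract}

\section{Introduction}

Center-based clustering summarizes a dataset by a few representative points. The data is often high-dimensional, and the appropriate distance is not always Euclidean. For example, histograms and binary feature vectors are usually compared in $\ell_1$, while $\ell_p$ with $p>2$ emphasizes large deviations in single coordinates. We study how far the dimension of such data can be reduced without changing the clustering problem.

Formally, fix $p,z\ge1$ and write $\norm{\cdot}$ for the $\ell_p$ norm. The input to $(k,z)$-clustering is an $n$-point set $X\subseteq\ell_p^d$ and an integer $k\ge2$. A \emph{$k$-partition} $\calP$ of $X$ has at most $k$ parts, and its cost is
\[
  \cost(\calP)=\sum_{C\in\calP}\ \min_{c\in\R^d}\ \sum_{x\in C}\norm{x-c}^z .
\]
The minimum cost is denoted $\OPT$. The cases $z=1$ and $z=2$ are $k$-median and $k$-means. A map $f$ from $X$ to a normed space turns $\calP$ into a partition $f(\calP)$ of the multiset $f(X)$, whose cost is evaluated with centers chosen freely in the target space.

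\begin{definition}[Cost-Preserving Map]
A map $f$ on $X$ is \emph{$\eps$-preserving} if
\[
  \forall\text{$k$-partition $\calP$ of $X$},\qquad \cost(f(\calP))\in(1\pm\eps)\cost(\calP).
\]
\end{definition}

Under such a map, every approximate solution for $f(X)$ is an approximate solution for $X$. This remains true under any constraints on the partition, such as capacities or fairness.

\paragraph{Euclidean dimension reduction.}
The Johnson--Lindenstrauss (JL) Lemma~\cite{JL84} preserves all distances among $n$ Euclidean points in dimension $O(\eps^{-2}\log n)$. Makarychev, Makarychev, and Razenshteyn~\cite{MMR19} proved that for clustering, $n$ can be replaced by $k$: a random projection to dimension $O(\eps^{-2}\log(k/\eps))$ is $\eps$-preserving with good probability, for every fixed $z$.

\paragraph{Beyond Euclidean space.}
Charikar and Waingarten~\cite{CW22} point out that this line of work does not extend to $p\ne2$, and that the challenge is to exclude spurious cheap solutions in the reduced space. They turn instead to non-geometric sketches of the optimal value. Indeed, both ingredients of the Euclidean proof are missing. First, the JL Lemma is false in $\ell_1$~\cite{BC05} and in $\ell_p$ for $p>2$~\cite{NR26}. Second, Kirszbraun's extension theorem, which carries centers between the two spaces, is specific to Hilbert space. Without it, preserving all pairwise distances is not enough to preserve the cost of even one cluster.

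The first ingredient has a recent substitute. Let $d_p(N,D)$ be the least $t$ such that every set of at most $N$ points in $\ell_p$ has an \emph{embedding of distortion $D$} into $\ell_p^t$, meaning a map $F$ with $\norm{x-y}\le\norm{F(x)-F(y)}\le D\norm{x-y}$. A preprint of OpenAI~\cite[Theorem~1.1]{Ope26} proves that for $1<p<\infty$, $p\neq2$, and $D>1$,
\begin{equation}\label{eq:openai}
  d_p(N,D)\le\exp\bigl(C_{p,D}(\log N)^{\theta_p}\bigr),
  \qquad\text{where }
  \theta_p=\begin{cases}2-p,&p<2,\\ 1-2/p,&p>2.\end{cases}
\end{equation}
This bound grows with the number of points and says nothing about centers. The question we settle is whether clustering in $\ell_p$ admits dimension reduction that is \emph{independent of $n$}. To the best of our knowledge, no such bound was known for any $p\ne2$.

\subsection{Our Results}

Throughout, $p$ and $z$ are constants, and asymptotic notation hides factors that depend on them. Our first result reduces dimension reduction for clustering to metric dimension reduction on polynomially many points.

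\begin{restatable}[From $n$ Points to $k^{O(1)}$ Points]{theorem}{MainTransfer}\label{thm:transfer}
Let $1<p<\infty$, $z\ge1$, and $0<\eps<1/2$. There are $C,\delta>0$, depending only on $p,z,\eps$, such that for every $k\ge2$, every finite $X\subseteq\ell_p^d$ has an $\eps$-preserving map into $\ell_p^t$ for $t=d_p(k^C,1+\delta)$.
\end{restatable}

Substituting \eqref{eq:openai} gives the following bound. This is our only use of~\cite{Ope26}.

\begin{corollary}[Subpolynomial Dimension]
For fixed $1<p<\infty$ with $p\ne2$, $z\ge1$, and $0<\eps<1/2$, every finite $X\subseteq\ell_p^d$ has an $\eps$-preserving map into $\ell_p^t$ for $t=\exp(O_\eps((\log k)^{\theta_p}))=k^{o(1)}$.
\end{corollary}

Along the way we obtain a replacement for Kirszbraun's theorem, which may be of independent interest. It shows that after adding polynomially many auxiliary points, \emph{every} near-isometry preserves all centers, in both directions.

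\begin{restatable}[Center-Preserving Embeddings]{theorem}{MainCenters}\label{thm:centers}
Let $1<p<\infty$ and $0<\eps<1/2$. There are $C,\delta>0$, depending only on $p,\eps$, such that every finite $Y\subseteq\ell_p^d$ is contained in a set $Y^+\subseteq\ell_p^d$ of size at most $|Y|^C$ with the following property. For every embedding $F:Y^+\to\ell_p^t$ of distortion $1+\delta$,
\begin{align*}
 &\forall c\in\R^d\ \ \exists c'\in\R^t\ \ \forall y\in Y, && \norm{F(y)-c'}\le(1+\eps)\norm{y-c},\\
 &\forall c'\in\R^t\ \ \exists c\in\R^d\ \ \forall y\in Y, && \norm{y-c}\le(1+\eps)\norm{F(y)-c'}.
\end{align*}
\end{restatable}

In particular, such an embedding preserves the radius of the smallest ball enclosing each subset of $Y$, and hence also the $k$-center objective for all $k$.

Our next result is algorithmic, includes $\ell_1$, and has polynomial dependence on $1/\eps$. Running time counts operations on real numbers.

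\begin{restatable}[Near-Linear Dimension]{theorem}{MainLinear}\label{thm:near-linear}
Let $1\le p<\infty$, $z\ge1$, $k\ge2$, and $0<\eps<1/2$. Every $n$-point set $X\subseteq\ell_p^d$ has an $\eps$-preserving map into $\ell_p^t$, where $t=\eps^{-O(1)}k\log k$ if $p\le2$, and $t=\eps^{-O(1)}k\log^{p+1}k$ if $p>2$. A randomized algorithm finds such a map with probability at least $9/10$ in expected time $\poly(n,d,1/\eps)$.
\end{restatable}

Finally, we show that these theorems have the right form.

\begin{restatable}[Lower Bounds]{theorem}{MainLower}\label{thm:lower}
The following hold for every $z\ge1$.
\begin{enumerate}
\item If every $(k+1)$-point subset of $\ell_p$ has an $\eps$-preserving map into $\ell_p^t$, then $t\ge d_p\bigl(k+1,\frac{1+\eps}{1-\eps}\bigr)$.
\item For $k=2$ and every even $n\ge20$, some $n$-point subset of $\ell_\infty$ has no $\frac1{20}$-preserving map into any normed space of dimension less than $\Omega(n)$.
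\item For $k=3$ and $\max\{2,z\}<p<\infty$, there is $\eps>0$ such that for infinitely many $n$, some $n$-point subset of $\ell_p$ has no $\eps$-preserving \emph{linear} map into any normed space of dimension less than $\Omega(n^{1/\max\{2,z\}-1/p})$.
\end{enumerate}
\end{restatable}

The first item is a simple observation, made in~\cite{MMR19} for $p=2$. It shows that Theorem~\ref{thm:transfer} is an equivalence, up to a polynomial change in the number of points and a change in accuracy. Since $d_1(N,1+\eps)\ge N^{1-O(1/\log(1/\eps))}$ for fixed $\eps$ and large $N$~\cite{ACNN11}, it also shows that for $p=1$, the factor $k$ in Theorem~\ref{thm:near-linear} cannot be improved to $k^{0.99}$, or to any other power below one. For $p>2$, it rules out the Euclidean bound $O_\eps(\log k)$, by~\cite{NR26}.

\subsection{Related Work}

Dimension reduction for Euclidean $k$-means was developed in~\cite{BZD10,CEMMP15,BBCGS19}, and for general $z$ in~\cite{MMR19}. Later work treats subspace approximation~\cite{CW25}, discrete centers~\cite{JKSSY26}, and min-sum clustering~\cite{DK26}, all in Euclidean space.

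For $p\ne2$, the closest work is~\cite{CW22}. For $z=p\in[1,2]$, it estimates $\OPT$ from a sketch of $\poly(\log(nd),k,1/\eps)$ bits. That sketch works in a stream, but it is not a point set in $\ell_p$ and does not recover a partition. Our maps depend on the data and do not yield streaming algorithms, so the results are incomparable. Bartal and Gottlieb~\cite{BG16} reduce the dimension in $\ell_p$, $1\le p\le2$, for a limited range of distances, with applications to clustering. All distances among $n$ points in $\ell_1$ can be preserved in dimension $O(n/\eps^2)$~\cite{NR13}. Theorem~\ref{thm:near-linear} replaces $n$ by $k$ in this bound, up to a factor $\eps^{-O(1)}\log k$.

\subsection{Technical Overview}

Both upper bounds start by reducing the number of points. As in the coreset constructions of~\cite{HM04,Chen09}, we fix an approximate solution and split the input into rings around its centers. Within each ring we move the points to a few representatives, aiming to preserve the cost of all partitions, as in the movement-based coresets that Dallal and Krauthgamer~\cite{DK26} define for min-sum clustering. In high dimension there are no small nets, so a point may have to move as far as the radius of its ring. What we can ensure is that \emph{for every center}, all but a $1/\poly(k)$ fraction of the points keep their distance to that center.

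To this end, we approximate $\norm{x-c}^p$ on bounded sets by an inner product $\ip{\Phi(x),\Psi(c)}$ in Hilbert space. We label each point by a rounded JL projection of $\Phi(x)$ to dimension $O_\eps(\log k)$, which gives $k^{O_\eps(1)}$ labels, and move each point to a random representative with the same label. The analysis uses the distortion graph of the projection, introduced in~\cite{MMR19} and applied to pairwise objectives in~\cite{DK26}. Since this graph is sparse, most pairs of displacement vectors are nearly orthogonal. Averaging over pairs then shows that no single direction correlates with many displacements.

We next handle centers. A minimax argument shows that a map preserves all centers once it preserves the $p$-th power cost of every tuple of constant length, viewed as one cluster. This step eliminates $z$, and it separates the coordinates. For Theorem~\ref{thm:transfer}, we attach to each tuple constantly many far-away points in disjointly supported directions. Any near-isometry keeps these directions almost disjoint. They then define a $1$-Lipschitz map that approximately inverts the embedding on the tuple, and this map pulls back the tuple's center.

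For Theorem~\ref{thm:near-linear}, we preserve tuples by sampling coordinates. Sampling fails on points whose norm comes from coordinates that few other points use. We show that every center nearly avoids these coordinates, for most points. Hence only their norm matters, and we store it in a separate coordinate.

\subsection{Conclusions}

For fixed accuracy and $1<p<\infty$, any progress on $d_p(N,1+\delta)$ now transfers to clustering. Theorem~\ref{thm:transfer} does not give an explicit $\delta$, and we do not know whether dimension $k^{o(1)}\poly(1/\eps)$ is achievable. We also have not optimized the power of $1/\eps$ in Theorem~\ref{thm:near-linear}.

\section{Preliminaries}

\subsection{Reference Solution and Equivalent Maps}

In the upper bounds we assume $n\ge k$, as otherwise we may decrease $k$. We also assume that $\eps$ is below a small constant. It suffices to construct $O(\eps)$-preserving maps and then rescale $\eps$.

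Fix a set $A\subseteq X$ of $k$ \emph{reference centers}. For $x\in X$, let $a(x)$ be a nearest point of $A$, and let $\rho(x)=\norm{x-a(x)}$. For $B\subseteq X$, write $W(B)=\sum_{x\in B}\rho(x)^z$, and let $W=W(X)$. We choose $A$ so that $W\le O(\OPT)$. Restricting centers to $X$ loses a factor of at most $2^z$, and local search finds such a set in polynomial time~\cite{GT08}.

\begin{definition}[Equivalent Maps]\label{def:equiv}
Let $A\subseteq Z\subseteq X$, and let $g,h$ map $Z$ into $\ell_p$ spaces of possibly different dimensions. We say that $h$ \emph{$\eps$-simulates} $g$ if for every center $c$ in the space of $g$, there are a center $c'$ in the space of $h$ and a function $\err:Z\to[0,\infty)$, vanishing on $A$, such that $\sum_{x\in Z}\err(x)^z\le\eps^zW/k$ and
\[
  \forall x\in Z,\qquad \norm{h(x)-c'}\le(1+\eps)\norm{g(x)-c}+\eps\rho(x)+\err(x).
\]
The maps are \emph{$\eps$-equivalent} if each $\eps$-simulates the other.
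\end{definition}

By Minkowski's inequality, chaining two $\eps$-equivalences gives a $3\eps$-equivalence. Our error functions will always be $O(\rho(x))$ on a set $B$ with $W(B)\le O(\eps^zW/k)$, and zero elsewhere. Such a function is admissible for $O(\eps)$-simulation.

\begin{lemma}[From Centers to Partitions]\label{lem:partitions}
If $f:X\to\ell_p^t$ is $\eps$-equivalent to the identity on $X$, then it is $O(\eps)$-preserving.
\end{lemma}

\begin{proof}
Given $\calP$, apply Definition~\ref{def:equiv} to an optimal center of each part. The at most $k$ error functions have total $z$-th power at most $\eps^zW$. By Minkowski's inequality,
\[
  \cost(f(\calP))^{1/z}\le(1+\eps)\cost(\calP)^{1/z}+2\eps W^{1/z},
\]
and the same holds with $\calP$ and $f(\calP)$ exchanged. Now use $W\le O(\OPT)\le O(\cost(\calP))$.
\end{proof}

\subsection{Geometry of \texorpdfstring{$\ell_p$}{lp}}

For a unit vector $u\in\ell_p^d$ with $1<p<\infty$, let $u^*=(\sign(u_j)|u_j|^{p-1})_j$. It has dual norm one, and $\ip{u,u^*}=1$. We use the following standard facts; see~\cite{BL00,Lam58}.

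\begin{lemma}[Basic Facts]\label{lem:facts}
Let $1<p<\infty$. The following hold uniformly in the dimension.
\begin{enumerate}
\item[(a)] If $u_1,u_2,\ldots$ are disjointly supported unit vectors, then $\sum_i|\ip{v,u_i^*}|^p\le\norm v^p$ for all $v$.
\item[(b)] (Uniform convexity.) If $\norm v,\norm{v'}\le1+\delta$ and $\norm{v+v'}\ge2$, then $\norm{v-v'}\to0$ as $\delta\to0$.
\item[(c)] (Uniform smoothness.) There is a function $\omega(R)\to0$ as $R\to\infty$ such that $0\le\norm{Ru-v}-R+\ip{v,u^*}\le\omega(R)$ whenever $\norm u=1$ and $\norm v\le2$.
\item[(d)] If $p\ne2$, the function $H(\alpha,\beta)=|\alpha+\beta|^p+|\alpha-\beta|^p-2|\alpha|^p-2|\beta|^p$ vanishes when $\alpha\beta=0$, and otherwise has the strict sign of $p-2$.
\end{enumerate}
\end{lemma}

The next bound is also standard. The use of spanners in its proof is borrowed from graph sparsification; see~\cite{ABKS21}.

\begin{lemma}[Sensitivity of Coordinates]\label{lem:sensitivity}
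Let $s_j=\max_{a\ne a'\in A}|a_j-a'_j|^p/\norm{a-a'}^p$. Then $\sum_js_j\le k$ for $1\le p\le2$, and $\sum_js_j\le O(k\log^pk)$ for $2<p<\infty$.
\end{lemma}

\begin{proof}
For $p\le2$, the Lewis weights of the span of $A$ are numbers $w_j\ge0$ with $\sum_jw_j\le k$, such that $|v_j|^p\le w_j\norm v^p$ for every $v$ in the span~\cite{Lew78,CP15}. Thus $s_j\le w_j$.

For $p>2$, take a spanner of $A$ with $O(k)$ edges and stretch $O(\log k)$~\cite{ADDJS93}, and view its edges as difference vectors $v$. Summing along a shortest path gives $|a_j-a'_j|\le O(\log k)\norm{a-a'}\max_v|v_j|/\norm v$. Hence $s_j\le O(\log^pk)\sum_v|v_j|^p/\norm v^p$, and we sum over $j$.
\end{proof}

\section{Reducing the Number of Points}

In this section we prove the following reduction, which holds for all $1\le p<\infty$.

\begin{proposition}[Reduction to Few Points]\label{prop:reduction}
In expected polynomial time, one can find a set $A\subseteq Z\subseteq X$ and a map $\pi:Z\to Z$ with the following properties.
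\begin{enumerate}
\item The map $\pi$ fixes $A$, maps $Z\setminus A$ to itself, and satisfies $\rho(\pi(x))\le2\rho(x)$.
\item The set $Y=\pi(Z)$ satisfies $\log|Y|\le\eps^{-O(1)}\log k$.
\item If $F:Y\to\ell_p^t$ is such that $F\circ\pi$ and $\pi$ are $O(\eps)$-equivalent, then the following map is $O(\eps)$-preserving:
\[
  f(x)=\begin{cases}F(\pi(x)),&x\in Z,\\ F(a(x))+\rho(x)e_1,&x\in X\setminus Z.\end{cases}
\]
\end{enumerate}
\end{proposition}

\subsection{Linearizing the Distance}

For even $p$, the binomial theorem expresses $\norm{u-v}^p$ through inner products, as was exploited in~\cite{LMS10}. For general $p$ we use features indexed by magnitude, in the spirit of feature maps for homogeneous kernels~\cite{VZ12}.

\begin{lemma}[Linearization]\label{lem:linearize}
For $0<\delta\le1/2$, there are maps $\Phi,\Psi$ from the unit ball of $\ell_p^d$ to a Hilbert space such that for all $u,v$,
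\[
  \norm{\Phi(u)}_2\le1,\qquad\norm{\Psi(v)}_2\le\delta^{-O(1)},\qquad
  \bigl|\norm{u-v}^p-\ip{\Phi(u),\Psi(v)}\bigr|\le\delta .
\]
\end{lemma}

\begin{proof}
Let $G=\{0\}\cup\{\pm(1+\delta)^i:i\in\mathbb Z\}$, and let $\hat u$ be $u$ with each coordinate rounded toward zero to $G$. Then $\norm{u-\hat u}\le\delta$, so $\norm{\hat u-\hat v}^p=\norm{u-v}^p\pm O(\delta)$.

Define $K(\alpha,\beta)=|\alpha-\beta|^p-|\alpha|^p-|\beta|^p$. By the mean value theorem,
\begin{equation}\label{eq:K}
  |K(\alpha,\beta)|\le O\bigl(\min\{|\alpha|,|\beta|\}\cdot\max\{|\alpha|,|\beta|\}^{p-1}\bigr).
\end{equation}
Take orthonormal vectors $(b_\alpha)_{\alpha\in G}$. For $\alpha,\beta\in G$, set $\phi(\alpha)=|\alpha|^{p/2}b_\alpha$, set $\psi(0)=0$, and for $\beta\ne0$ set
\[
  \psi(\beta)=\sum_{\alpha\in G:\ \delta\le|\alpha/\beta|\le1/\delta}K(\alpha,\beta)\,|\alpha|^{-p/2}\,b_\alpha .
\]
If $\alpha$ appears in this sum, then $\ip{\phi(\alpha),\psi(\beta)}=K(\alpha,\beta)$. Otherwise the inner product is zero, and $|K(\alpha,\beta)|\le O(\delta)(|\alpha|^p+|\beta|^p)$ by \eqref{eq:K}. The sum has $O(\delta^{-2})$ terms, and by \eqref{eq:K} each squared coefficient is $O(\delta^{-p}|\beta|^p)$. Thus $\norm{\psi(\beta)}_2^2\le O(\delta^{-p-2})|\beta|^p$. Now let
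\[
  \Phi(u)=\bigl(\phi(\hat u_1),\ldots,\phi(\hat u_d),\norm{\hat u}^p,1\bigr),\qquad
  \Psi(v)=\bigl(\psi(\hat v_1),\ldots,\psi(\hat v_d),1,\norm{\hat v}^p\bigr).
\]
Summing over coordinates gives $\ip{\Phi(u),\Psi(v)}=\norm{\hat u-\hat v}^p\pm O(\delta)$, as well as $\norm{\Phi(u)}_2^2\le3$ and $\norm{\Psi(v)}_2^2\le O(\delta^{-p-2})$. Rescaling $\Phi$, $\Psi$, and $\delta$ by constants proves the lemma.
\end{proof}

\subsection{Moving Points Within a Ring}

The next lemma is the core of the reduction. Its point is that the number of representatives is polynomial in $1/\eta$. In this respect it resembles the stable regularity lemma of Malliaris and Shelah~\cite{MS14}.

\begin{lemma}[Movement in Hilbert Space]\label{lem:hilbert}
Let $\varphi$ map a finite set $R$ to the unit ball of a Hilbert space, and let $0<\tau,\eta\le1/2$. There is a map $\pi:R\to R$ with $\log|\pi(R)|\le\tau^{-O(1)}\log(1/\eta)$ such that for every vector $\psi$, all but at most $\eta|R|$ points $x\in R$ satisfy
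\[
  |\ip{\varphi(x)-\varphi(\pi(x)),\psi}|\le\tau\norm\psi_2 .
\]
\end{lemma}

\begin{proof}
Let $\gamma=\tau^2/8$ and $\beta=\eta^2\tau^2/400$. If $|R|\le1/\beta$, take the identity. Otherwise, let $\Gamma$ be a Gaussian JL map into dimension $m=O(\gamma^{-2}\log(1/\beta))$, which preserves the squared norm of each fixed vector within $1\pm\gamma/2$ with probability at least $1-\beta/4$. If $\norm{\Gamma\varphi(x)}_2\le2$, define the label $\ell(x)$ by rounding each coordinate of $\Gamma\varphi(x)$ toward zero to a multiple of $\gamma/(8\sqrt m)$. Otherwise let $\ell(x)=0$. By a volume argument, there are $O(1/\gamma)^m$ possible labels.

Call a pair $(x,y)\in R^2$ \emph{distorted} if $|\ip{\ell(x),\ell(y)}-\ip{\varphi(x),\varphi(y)}|>\gamma$. If $\Gamma$ preserves the four vectors $\varphi(x)$, $\varphi(y)$, and $\varphi(x)\pm\varphi(y)$, then projection and rounding each change the inner product by at most $\gamma/2$. Hence every pair is distorted with probability at most $\beta$.

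Split each label class into blocks of size $\lceil\beta|R|\rceil\le2\beta|R|$, except for at most one smaller block. The number of blocks is at most $O(1/\gamma)^m+1/\beta$. Independently in each block, choose a uniformly random representative, and let $\pi$ map the block to it. This gives the bound on $|\pi(R)|$.

Let $w(x)=\varphi(x)-\varphi(\pi(x))$, and draw $x,y\in R$ uniformly and independently. They lie in the same block with probability at most $2\beta$. Conditioned on $\Gamma$ and on their lying in two given distinct blocks, each of the pairs
\[
  (x,y),\quad(\pi(x),y),\quad(x,\pi(y)),\quad(\pi(x),\pi(y))
\]
is uniform in the product of these blocks. So with probability at least $1-6\beta$, none of the four is distorted. All four have the same pair of labels, and thus in this case $|\ip{w(x),w(y)}|\le4\gamma$. By Markov's inequality, with probability at least $1/2$ over $\Gamma$ and $\pi$,
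\begin{equation}\label{eq:orthogonal}
  \text{at most $12\beta|R|^2$ pairs $(x,y)$ have }|\ip{w(x),w(y)}|>4\gamma .
\end{equation}
Fix such an outcome. For a unit vector $\psi$, let $B=\{x:\ip{w(x),\psi}>\tau\}$. Since $\norm{w(x)}_2\le2$,
\[
  \tau^2|B|^2\le\Bigl\|\sum_{x\in B}w(x)\Bigr\|_2^2\le4\gamma|B|^2+48\beta|R|^2 .
\]
Therefore $|B|^2\le96\beta|R|^2/\tau^2\le(\eta|R|/2)^2$. Applying the same bound to $-\psi$ proves the lemma.
\end{proof}

For $a\in A$ and $r$ an integer power of two, the \emph{ring} with center $a$ and radius $r$ is the set $\{x\in X:a(x)=a,\ r/2<\rho(x)\le r\}$. The rings partition $X\setminus A$.

\begin{lemma}[One Ring]\label{lem:ring}
Every ring $R$ has a map $\pi:R\to R$ with $\log|\pi(R)|\le\eps^{-O(1)}\log k$ such that for every $c\in\R^d$, all but at most $\eps^z|R|/k$ points $x\in R$ satisfy
\[
  \bigl|\norm{\pi(x)-c}-\norm{x-c}\bigr|\le2\eps\bigl(\norm{x-c}+\rho(x)\bigr).
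\]
\end{lemma}

\begin{proof}
Let $a,r$ be the center and radius of $R$, and write $\tilde x=\eps(x-a)/r$ for every $x\in\R^d$. Apply Lemma~\ref{lem:linearize} with $\delta=\eps^{2p}/3$. Then apply Lemma~\ref{lem:hilbert} to $\varphi(x)=\Phi(\tilde x)$, with $\eta=\eps^z/k$ and with $\tau=\eps^{O(1)}$ so small that $\tau\norm{\Psi(v)}_2\le\delta$ for all $v$.

If $\norm{c-a}>r/\eps$, then every $x\in R$ satisfies $\norm{\pi(x)-x}\le2r\le2\eps\norm{c-a}\le2\eps(\norm{x-c}+\rho(x))$. Otherwise $\tilde c$ lies in the unit ball, and we take $\psi=\Psi(\tilde c)$. For all but an $\eta$ fraction of the points $x$, with $y=\pi(x)$,
\[
  \bigl|\norm{\tilde y-\tilde c}^p-\norm{\tilde x-\tilde c}^p\bigr|\le3\delta=\eps^{2p}.
\]
Hence these two norms differ by at most $\eps^2$. In the original scale, the difference is at most $\eps r\le2\eps\rho(x)$.
\end{proof}

\subsection{Proof of the Reduction}

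The number of rings is not bounded in terms of $k$. However, each center interacts with few rings, so in rings of small cost only the distance to the reference center matters.

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Call a ring $R$ \emph{heavy} if $W(R)>\eps^{z+1}W/k^2$, and \emph{light} otherwise. Let $Z$ be the union of $A$ and the heavy rings. Define $\pi$ by Lemma~\ref{lem:ring} on each heavy ring and as the identity on $A$. There are at most $k^2/\eps^{z+1}$ heavy rings, so the first two properties hold. The map $\Phi$ is explicit and has sparse values. Condition \eqref{eq:orthogonal} can be checked in polynomial time, so we repeat the random choices until it holds.

We claim that $\pi$ is $O(\eps)$-equivalent to the identity on $Z$. In both directions take $c'=c$. An exceptional point of Lemma~\ref{lem:ring} has error at most $\norm{\pi(x)-x}\le4\rho(x)$. Since $\rho$ varies by a factor of at most two in a ring, the exceptional points form a set $B$ with $W(B)\le2^z\eps^zW/k$. This proves the claim. By chaining, the restriction of $f$ to $Z$ is $O(\eps)$-equivalent to the identity.

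It remains to extend this equivalence to the light rings. Let $g,h$ be $f$ and the identity, in either order. Given $c$, let $c'$ be the center provided by the equivalence on $Z$. Consider a point $x$ in a light ring with center $a$ and radius $r$, and let $D=\norm{g(a)-c}$. Both $\rho$ and $\err$ vanish at $a$, so $\norm{h(a)-c'}\le(1+O(\eps))D$. Moreover, $\norm{g(x)-g(a)}=\norm{h(x)-h(a)}=\rho(x)$, and so $|D-\rho(x)|\le\norm{g(x)-c}$. Thus
\[
  \norm{h(x)-c'}\le(1+O(\eps))\bigl(D+\rho(x)\bigr)\le(1+O(\eps))\bigl(\norm{g(x)-c}+2\min\{D,\rho(x)\}\bigr).
\]
If $D<\eps r$, the minimum is at most $2\eps\rho(x)$. If $D>r/\eps$, it is at most $\eps D\le\eps(\norm{g(x)-c}+\rho(x))$. For each $a$, at most $2/\eps$ radii $r$ fall in neither case. The corresponding light rings, over all $a$, form a set $B'$ with $W(B')\le2\eps^zW/k$, on which the error is $O(\rho(x))$. Hence $f$ is $O(\eps)$-equivalent to the identity on $X$, and Lemma~\ref{lem:partitions} applies.
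\end{proof}

\section{Dimension Reduction for \texorpdfstring{$(k,z)$}{(k,z)}-Clustering}

We now construct the map $F$ required by Proposition~\ref{prop:reduction}, in two ways, and then prove the lower bounds.

\subsection{Preliminaries: From Tuples to All Centers}

For a map $g$ from a finite set $Y$ to an $\ell_p$ space and a probability distribution $\lambda$ on $Y$, define
\[
  M_g(\lambda)=\min_c\sum_{y\in Y}\lambda(y)\norm{g(y)-c}^p .
\]
We omit the subscript when $g$ is the identity, and identify a tuple $T\in Y^m$ with its empirical distribution. The exponent here is $p$, so $M_g$ is a sum of one-dimensional minima. The next lemma is a form of the familiar fact that small uniform samples approximate the cost of one cluster; see~\cite{CK25} for related statements in $\ell_1$.

\begin{lemma}[Random Tuples]\label{lem:tuples}
For $0<\gamma\le1/4$, there is $m=\gamma^{-O(1)}$, depending only on $p$ and $\gamma$, such that for all $g$ and $\lambda$,
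\[
  (1-\gamma)M_g(\lambda)\le\E_{T\sim\lambda^m}M_g(T)\le M_g(\lambda).
\]
\end{lemma}

\begin{proof}
The upper bound follows by using the optimal center of $\lambda$. For the lower bound it suffices to consider one coordinate, that is, a real random variable $U$. Translate so that the optimal center is $0$, and let $M=\E|U|^p$. By optimality, we can choose a subgradient $\xi$ of $|\cdot|^p$ at $U$ so that $\E\xi=0$.

Draw independent copies $(U_i,\xi_i)_{i\le m}$. Let $\bar M=\frac1m\sum_i|U_i|^p$ and $\bar\xi=\frac1m\sum_i\xi_i$, and let $c$ be an optimal center of the sample. The triangle inequality gives $|c|\le2\bar M^{1/p}$, and convexity gives
\[
  \frac1m\sum_i|U_i-c|^p\ge\bar M-c\,\bar\xi\ge\bar M-2\bar M^{1/p}|\bar\xi| .
\]
If $p=1$, then $|\xi|\le1$, and so $\E[\bar M|\bar\xi|]=\E[|U_1||\bar\xi|]\le(1/m+1/\sqrt m)M$. If $p>1$, let $q=p/(p-1)$, so that $(\E|\xi|^q)^{1/q}=pM^{1/q}$. The Marcinkiewicz--Zygmund inequality gives $(\E|\bar\xi|^q)^{1/q}\le O(m^{-1/\max\{2,p\}})M^{1/q}$. By H\"older's inequality, $\E[\bar M^{1/p}|\bar\xi|]\le O(m^{-1/\max\{2,p\}})M$. Since $\E\bar M=M$, the lemma follows.
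\end{proof}

\begin{lemma}[From Tuples to All Centers]\label{lem:minimax}
Let $\gamma,m$ be as in Lemma~\ref{lem:tuples}, and let $g,h$ map $Y$ into $\ell_p$ spaces. Let $r:Y\to[0,\infty)$, and write $r(\lambda)=\sum_y\lambda(y)r(y)$. Suppose that
\begin{equation}\label{eq:tuple-condition}
  \forall T\in Y^m,\qquad|M_h(T)-M_g(T)|\le\gamma\bigl(M_g(T)+r(T)\bigr).
\end{equation}
Then for every center $c$ there is a center $c'$ such that
\[
  \forall y\in Y,\qquad\norm{h(y)-c'}^p\le(1+4\gamma)\norm{g(y)-c}^p+2\gamma\,r(y),
\]
and the same holds with $g$ and $h$ exchanged.
\end{lemma}

\begin{proof}
By \eqref{eq:tuple-condition}, $M_h(T)\le(M_g(T)+\gamma r(T))/(1-\gamma)$, and likewise with $g$ and $h$ exchanged. So it suffices to prove one direction. Taking expectations and using Lemma~\ref{lem:tuples}, every $\lambda$ satisfies
\[
  M_h(\lambda)\le\frac{M_g(\lambda)+\gamma\,r(\lambda)}{(1-\gamma)^2}\le(1+4\gamma)M_g(\lambda)+2\gamma\,r(\lambda).
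\]
Fix $c$, and consider
\[
  \sum_y\lambda(y)\Bigl(\norm{h(y)-c'}^p-(1+4\gamma)\norm{g(y)-c}^p-2\gamma\,r(y)\Bigr).
\]
Let $c'$ range over a box containing $h(Y)$, which contains an optimal center for every $\lambda$. The expression is linear in $\lambda$ and convex in $c'$, and for each $\lambda$ its minimum is at most zero. By the minimax theorem, one $c'$ makes it at most zero for all $\lambda$, including the point masses.
\end{proof}

\subsection{Upper Bound via Metric Embeddings}

The next lemma forces a near-isometry to have a $1$-Lipschitz approximate inverse on a given small set. It is a finite, nonlinear version of the fact that almost isometric copies of $\ell_p^m$ in $L_p$ are well complemented~\cite{Sch79}. The test for disjoint supports is due to Lamperti~\cite{Lam58}.

\begin{lemma}[Local Inverse]\label{lem:inverse}
For $1<p<\infty$, $m\ge1$, and $0<\kappa<1$, there are $N,\delta>0$ such that every $T\subseteq\ell_p^d$ with $|T|\le m$ is contained in a set $T^+\subseteq\ell_p^d$ of size at most $N$ with the following property. For every embedding $F:T^+\to\ell_p^t$ of distortion $1+\delta$, there is a $1$-Lipschitz map $P:\ell_p^t\to\ell_p^d$ such that
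\[
  \forall y\in T,\qquad\norm{P(F(y))-y}\le\kappa\diam(T).
\]
\end{lemma}

\begin{proof}
For $p=2$, take $T^+=T$ and extend $F^{-1}$ by Kirszbraun's theorem. The case $|T|=1$ is trivial. So assume $p\ne2$, and normalize so that $0\in T$, $F(0)=0$, and $\diam(T)=1$.

\emph{Disjoint directions in the source.}
Let $b_j=\max_{y\in T}|y_j|$, so that $\norm b\le m$. Group the coordinates with $b_j>0$ according to the vector $(y_j/b_j)_{y\in T}$, rounded toward zero to multiples of $\kappa/(4m)$. There are at most $N_0=(8m/\kappa+1)^m$ groups. Let $u_i$ be the restriction of $b$ to the $i$-th group, normalized to be a unit vector. Every $y\in T$ is within distance $\kappa/4$ of the span of the $u_i$. By Lemma~\ref{lem:facts}(a), $\Pi v=\sum_i\ip{v,u_i^*}u_i$ is a projection of norm one onto this span. Therefore $\norm{y-\Pi y}\le\kappa/2$ for all $y\in T$.

Choose $R\ge1$ with $N_0\,\omega(R)\le\kappa/4$, and let $T^+=T\cup\{\pm Ru_i\}_i$. Below, $o(1)$ denotes a quantity that tends to zero as $\delta\to0$, at a rate depending only on $p,m,\kappa$.

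\emph{Disjoint directions in the target.}
Let $v_i=F(Ru_i)/R$ and $v_i'=-F(-Ru_i)/R$. Their norms lie in $[1,1+\delta]$, and $\norm{v_i+v'_i}\ge2$. Hence $\norm{v_i-v'_i}=o(1)$ by Lemma~\ref{lem:facts}(b). For $i\ne l$ we have $\norm{u_i\pm u_l}^p=2$, so both $\norm{v_i-v_l}^p$ and $\norm{v_i+v'_l}^p$ equal $2+o(1)$. It follows that $\norm{v_i\pm v_l}^p=2+o(1)$, and thus $\sum_jH(v_{ij},v_{lj})=o(1)$. By Lemma~\ref{lem:facts}(d), the terms of this sum do not have opposite signs, so $\sum_j|H(v_{ij},v_{lj})|=o(1)$.

By Lemma~\ref{lem:facts}(d), homogeneity, and compactness, for every $\zeta>0$ there is $C_\zeta$ such that
\[
  \forall\alpha,\beta\in\R,\qquad\min\{|\alpha|,|\beta|\}^p\le\zeta\bigl(|\alpha|^p+|\beta|^p\bigr)+C_\zeta|H(\alpha,\beta)| .
\]
As $\zeta$ is arbitrary, we get $\sum_j\min\{|v_{ij}|,|v_{lj}|\}^p=o(1)$. Assign each coordinate $j$ to one index $i$ that maximizes $|v_{ij}|$. Restrict each $v_i$ to its assigned coordinates and normalize. This gives disjointly supported unit vectors $w_i$ with $\norm{w_i-v_i}=o(1)$.

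\emph{The inverse.}
Define $P(v)=\sum_i\ip{v,w_i^*}u_i$, which is $1$-Lipschitz by Lemma~\ref{lem:facts}(a). For $y\in T$,
\[
  \norm{Rw_i-F(y)}=\norm{F(Ru_i)-F(y)}+o(1)=\norm{Ru_i-y}+o(1).
\]
Applying Lemma~\ref{lem:facts}(c) to both ends gives $|\ip{F(y),w_i^*}-\ip{y,u_i^*}|\le\omega(R)+o(1)$. Summing over $i$, we obtain $\norm{P(F(y))-\Pi y}\le\kappa/4+o(1)$. For small enough $\delta$, this gives $\norm{P(F(y))-y}\le\kappa$.
\end{proof}

\MainCenters*

\begin{proof}
Assume $|Y|\ge2$. Let $\gamma=\eps/4$, let $m$ be as in Lemma~\ref{lem:tuples}, and let $\kappa$ be chosen below. For each $T\in Y^m$, add to $Y$ the set $T^+$ from Lemma~\ref{lem:inverse} and an optimal center for $M(T)$. The resulting set $Y^+$ has size at most $(N+1)|Y|^m\le|Y|^C$.

Fix $F$ and $T$. Using the image of the added center gives $M_F(T)\le(1+\delta)^pM(T)$. Conversely, apply $P$ to an optimal center for $M_F(T)$. Since $\diam(T)\le2(mM(T))^{1/p}$, Minkowski's inequality gives
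\[
  M(T)^{1/p}\le M_F(T)^{1/p}+\kappa\diam(T)\le M_F(T)^{1/p}+2\kappa m^{1/p}M(T)^{1/p}.
\]
Choose $\kappa$, and then $\delta$, small enough that $M_F(T)\in(1\pm\gamma)M(T)$. Lemma~\ref{lem:minimax} with $r=0$ now proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Take $Y$ and $\pi$ from Proposition~\ref{prop:reduction}, and then $Y^+$ and $\delta$ from Theorem~\ref{thm:centers}. We have $|Y^+|\le k^C$ for some $C$ depending only on $p,z,\eps$. Let $F$ embed $Y^+$ with distortion $1+\delta$ into dimension $d_p(k^C,1+\delta)$. By Theorem~\ref{thm:centers}, the maps $F\circ\pi$ and $\pi$ are $\eps$-equivalent, with zero error functions. Proposition~\ref{prop:reduction} completes the proof.
\end{proof}

\subsection{Upper Bound via Coordinate Sampling}

Let $1\le p<\infty$, and take $Y$ and $\pi$ from Proposition~\ref{prop:reduction}. We first remove the unusually large coordinates of each point and record only their norm. A similar extra coordinate is used by Sohler and Woodruff~\cite{SW18} in Euclidean space. We then sample the remaining coordinates by importance, as is done for one cluster in~\cite{CW22}.

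For $y\in Y\setminus A$, let $\mu(y)=W(\pi^{-1}(y))/W$ and $u(y)=(y-a(y))/\rho(y)$. The measure $\mu$ has total mass at most one. With $s_j$ as in Lemma~\ref{lem:sensitivity}, define
\[
  q_j=s_j+k\sum_{y\in Y\setminus A}\mu(y)|u_j(y)|^p,\qquad Q=\sum_jq_j\le k+\sum_js_j,\qquad L=\eps^{-p-z}.
\]
The \emph{spikes} of $y$ are the coordinates in $J(y)=\{j:|u_j(y)|^p>Lq_j\}$, and points of $A$ have no spikes. Since $u(y)$ is a unit vector, and by Markov's inequality,
\begin{equation}\label{eq:spikes}
  \forall y,\quad\sum_{j\in J(y)}s_j\le\frac1L,\qquad\qquad\forall j,\quad\mu\{y:j\in J(y)\}\le\frac1{Lk}.
\end{equation}
Let $y^\flat$ agree with $a(y)$ on $J(y)$ and with $y$ elsewhere, and let $\sigma(y)=\norm{y-y^\flat}\le\rho(y)$. By \eqref{eq:spikes}, each point with a spike has measure at most $1/(Lk)$. We can therefore pack these points greedily into at most $2Lk+1$ buckets, each of measure at most $1/(Lk)$. Let $b(y)$ be the bucket of $y$, and define
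\[
  g(y)=\bigl(y^\flat,\ \sigma(y)e_{b(y)}\bigr),
\]
where the second component is zero if $y$ has no spikes.

\begin{lemma}[Removing Spikes]\label{lem:spikes}
The maps $g\circ\pi$ and $\pi$ are $O(\eps)$-equivalent.
\end{lemma}

\begin{proof}
Fix $c\in\R^d$, and let
\[
  \Delta(y)=\norm{g(y)-(c,0)}=\bigl(\norm{y^\flat-c}^p+\sigma(y)^p\bigr)^{1/p}.
\]
Both $\Delta(y)$ and $\norm{y-c}$ are within $\sigma(y)$ of $\norm{y^\flat-c}$, so they differ by at most $2\rho(y)$. For a finer bound, write $J=J(y)$, $v=c-a(y)$, and $w=y-a(y)$, and let subscripts denote restriction to a set of coordinates. Then $\norm{y-c}$ and $\Delta(y)$ are the norms of
\[
  \bigl((w-v)_{J^c},\ w_J-v_J,\ 0\bigr)\qquad\text{and}\qquad\bigl((w-v)_{J^c},\ w_J,\ v_J\bigr),
\]
so they differ by at most $2\norm{v_J}$.

Let $a_0\in A$ be nearest to $c$, so that $\norm{c-a_0}\le\norm v$ and $\norm{a_0-a(y)}\le2\norm v$. The first part of \eqref{eq:spikes} gives $\norm{(a_0-a(y))_J}\le2L^{-1/p}\norm v\le2\eps\norm v$. The second part gives
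\[
  \sum_y\mu(y)\norm{(c-a_0)_{J(y)}}^p\le\frac{\norm{c-a_0}^p}{Lk}.
\]
By Markov's inequality, $\norm{(c-a_0)_{J(y)}}\le\eps\norm{c-a_0}$ outside a set $B$ with $\mu(B)\le\eps^z/k$. Thus $\norm{v_J}\le3\eps\norm v$ for $y\notin B$, and
\begin{equation}\label{eq:Delta}
  \forall y\in Y,\qquad\bigl|\Delta(y)-\norm{y-c}\bigr|\le6\eps\bigl(\norm{y-c}+\rho(y)\bigr)+2\rho(y)\mathbf 1_{y\in B}.
\end{equation}
We have $W(\pi^{-1}(B))\le\eps^zW/k$ and $\rho(\pi(x))\le2\rho(x)$. Hence the center $(c,0)$ shows that $g\circ\pi$ $O(\eps)$-simulates $\pi$.

Conversely, consider any center $(c,\chi)$ in the space of $g$. At most $\eps^{-p}$ buckets $b$ have $|\chi_b|>\eps\norm\chi$, and their union $B'$ has $\mu(B')\le\eps^z/k$. For a point $y\notin B'$ with a spike, let $\zeta=\norm{\sigma(y)e_{b(y)}-\chi}$. Then
\[
  \sigma(y)\le\zeta+\eps\norm\chi\le(1+\eps)\zeta+\eps\sigma(y).
\]
Using this bound outside $B'$, and $\sigma(y)\le\rho(y)$ on $B'$, we get
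\[
  \forall y\in Y,\qquad\Delta(y)\le(1+\eps)\norm{g(y)-(c,\chi)}+\eps\rho(y)+\rho(y)\mathbf 1_{y\in B'} .
\]
Together with \eqref{eq:Delta}, the center $c$ shows that $\pi$ $O(\eps)$-simulates $g\circ\pi$.
\end{proof}

Now draw $j_1,\ldots,j_{t_0}$ independently with $\Pr[j_i=j]=q_j/Q$, and define the linear map
\[
  \Lambda v=\Bigl(\bigl(Q/(t_0q_{j_i})\bigr)^{1/p}\,v_{j_i}\Bigr)_{i\le t_0}.
\]

\begin{lemma}[Sampling Coordinates]\label{lem:sampling}
For a suitable $t_0=\eps^{-O(1)}Q\log|Y|$, with probability at least $9/10$, the maps $y\mapsto y^\flat$ and $y\mapsto\Lambda y^\flat$ satisfy \eqref{eq:tuple-condition} with $\gamma=\eps^p$ and $r(y)=\rho(y)^p$.
\end{lemma}

\begin{proof}
For $x,y\in Y$, let $D(x,y)=\rho(x)+\norm{a(x)-a(y)}+\rho(y)$. By the definitions of spikes and of $s_j$, and since $\norm{y^\flat-a(y)}\le\rho(y)$,
\begin{equation}\label{eq:flat}
  |x^\flat_j-y^\flat_j|^p\le Lq_jD(x,y)^p,\qquad D(x,y)\le\norm{x^\flat-y^\flat}+2\rho(x)+2\rho(y).
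\end{equation}
Fix $T\in Y^m$. Write $M_\flat(T)=\sum_jM_j$, where $M_j$ is the contribution of coordinate $j$, and let $V=M_\flat(T)+r(T)$. Let $x,y$ be independent uniform entries of $T$. Using $x^\flat_j$ as a center and applying \eqref{eq:flat},
\[
  M_j\le\E|x_j^\flat-y_j^\flat|^p\le Lq_j\E D(x,y)^p\le O(Lq_jV).
\]
The last step uses $\E\norm{x^\flat-y^\flat}^p\le2^pM_\flat(T)$. In particular, $M_j=0$ whenever $q_j=0$.

The value of the tuple after sampling is the average of the $t_0$ independent variables $QM_{j_i}/q_{j_i}$. Each has mean $M_\flat(T)\le V$ and lies in $[0,O(LQV)]$, so its variance is $O(LQV^2)$. By Bernstein's inequality, the average deviates from its mean by more than $\gamma V$ with probability at most $2\exp(-\Omega(\gamma^2t_0/(LQ)))$. A union bound over the $|Y|^m$ tuples completes the proof, since $m$, $L$, and $1/\gamma$ are all $\eps^{-O(1)}$.
\end{proof}

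\MainLinear*

\begin{proof}
Let $F(y)=(\Lambda y^\flat,\sigma(y)e_{b(y)})$, and condition on the event in Lemma~\ref{lem:sampling}. Given a center $(c,\chi)$ in the space of $g$, let $c'$ be the center that Lemma~\ref{lem:minimax} provides for $c$. Adding the common contribution of the bucket coordinates gives
\[
  \forall y\in Y,\qquad\norm{F(y)-(c',\chi)}^p\le(1+4\eps^p)\norm{g(y)-(c,\chi)}^p+2\eps^p\rho(y)^p .
\]
The same argument applies with $F$ and $g$ exchanged. Taking $p$-th roots, $F\circ\pi$ and $g\circ\pi$ are $O(\eps)$-equivalent. By Lemma~\ref{lem:spikes} and Proposition~\ref{prop:reduction}, we obtain an $O(\eps)$-preserving map into dimension
\[
  t\le t_0+2Lk+1\le\eps^{-O(1)}(Q\log k+k).
\]
Lemma~\ref{lem:sensitivity} bounds $Q$ as required. The numbers $q_j$, the spikes, and the buckets are computed directly from their definitions in polynomial time.
\end{proof}

\subsection{Lower Bounds}

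\MainLower*

\begin{proof}
\emph{Item 1.} Given $k+1$ points, consider the partition whose only non-singleton part is $\{x,y\}$. In any normed space, its cost is $2^{1-z}\norm{x-y}^z$. Hence an $\eps$-preserving map is, after scaling, an embedding of distortion at most $\frac{1+\eps}{1-\eps}$.

\medskip\noindent
\emph{Item 2.} Let $n=2m$ and $X=\{\pm e_1,\ldots,\pm e_m\}\subseteq\ell_\infty^m$. For $\sigma\in\{\pm1\}^m$, let $\calP_\sigma$ consist of the parts $\{\sigma_ie_i\}_i$ and $\{-\sigma_ie_i\}_i$. The centers $\pm\sigma/2$ show that $\cost(\calP_\sigma)\le n2^{-z}$, and the center $0$ shows that $\cost(\{X\})\le n$.

Let $f$ be a $\frac1{20}$-preserving map into a $t$-dimensional normed space. Let $c_\sigma^+,c_\sigma^-$ be optimal centers for the two parts of $f(\calP_\sigma)$, and let $c_0$ be an optimal center for $f(X)$. Minkowski's inequality over one part gives $m^{1/z}\norm{c^\pm_\sigma-c_0}\le\frac32(1.05n)^{1/z}$, so $\norm{c_\sigma^\pm-c_0}\le4$.

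Take a family of $2^{\Omega(m)}$ sign vectors, any two of which differ in at least $m/4$ positions. Suppose that two of them, $\sigma$ and $\tau$, satisfy $\norm{c^+_\sigma-c^+_\tau},\norm{c^-_\sigma-c^-_\tau}\le\alpha$, where $\alpha=1/(100z)$. With the centers $c_\sigma^\pm$, each of $f(\calP_\sigma)$ and $f(\calP_\tau)$ then costs at most $1.05(1+2\alpha)^zn2^{-z}\le1.08\,n2^{-z}$.

Let $I$ be the set of positions where $\sigma$ and $\tau$ differ. Form two new partitions that agree with $\calP_\sigma$ outside $I$. In the first, all points $\pm e_i$ with $i\in I$ go to $c^+_\sigma$, and in the second they all go to $c_\sigma^-$. The two new assignments have the same total cost as the two old ones. So one of the new partitions, $\calP$, has $\cost(f(\calP))\le1.08\,n2^{-z}$.

We now bound $\cost(\calP)$ from below. An antipodal pair with a common center pays at least $2\ge4\cdot2^{-z}$. Distinct points of $X$ are at distance at least one, so any two or more points with a common center pay at least $2^{-z}$ on average. Therefore
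\[
  \cost(\calP)\ge\bigl(4|I|+2(m-|I|)-2\bigr)2^{-z}\ge(5n/4-2)2^{-z}\ge1.15\,n2^{-z}.
\]
This is a contradiction, as $0.95\cdot1.15>1.08$. Thus the pairs $(c^+_\sigma,c^-_\sigma)$ are $\alpha$-separated in a ball of radius $4$ in a $2t$-dimensional normed space. By a volume argument, $(1+8/\alpha)^{2t}\ge2^{\Omega(m)}$, and so $t=\Omega(n)$.

\medskip\noindent
\emph{Item 3.} We first allow repeated points. Let $d$ be a large power of two. Take a $4$-wise independent family $\Sigma$ of sign vectors in $\{\pm1\}^d$ that is closed under negation and whose size $N=O(d^2)$ is a multiple of $2d$~\cite{ABI86}. Let $X_0$ consist of $N$ copies of $0$, let $X_1$ consist of $N/(2d)$ copies of each of $\pm e_1,\ldots,\pm e_d$, and let $X_2=d^{-1/p}\Sigma$. With $w=e_{d+1}$, let $X$ be the union of the six multisets $X_i\pm w$, so $n=6N$.

Let $\calP$ split $X$ by the sign of the last coordinate. For $i=0,1$, obtain $\calP_i$ from $\calP$ by moving $X_i+w$ and $X_i-w$ into a third part. Every part is symmetric about $w$, $-w$, or $0$, and its image under a linear map $f$ is symmetric too. By convexity, the center of symmetry is an optimal center. Let $\alpha$ and $\beta$ be the averages of $\norm{f(v)}^z$ over $v\in X_1$ and $v\in X_2$, respectively. After dividing by $2N$, the costs are as follows, where the inequality is Jensen's.
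\[
\begin{array}{c|ccc}
 &\calP&\calP_0&\calP_1\\ \hline
 \text{before $f$}&2&3&1+2^{z/p}\\
 \text{after $f$}&\alpha+\beta&\norm{f(w)}^z+\alpha+\beta&\ge\norm{f(w)}^z+\beta
\end{array}
\]
Suppose that $f$ preserves these three costs within $1\pm\eps_0$, where $\eps_0=(2-2^{z/p})/12>0$. The first column gives $\beta\le3$. Subtracting the last two columns gives $\alpha\ge2-2^{z/p}-6\eps_0=\Omega(1)$.

By John's theorem, the $t$-dimensional target has a Euclidean norm $|\cdot|$ with $|v|\le\norm v\le\sqrt t\,|v|$. For uniform $\sigma\in\Sigma$, the vector $U=\sum_i\sigma_if(e_i)$ satisfies $\E|U|^2=\sum_i|f(e_i)|^2$ and $\E|U|^4\le3(\E|U|^2)^2$. H\"older's inequality then gives $\E|U|\ge(\E|U|^2/3)^{1/2}$. Consequently,
\[
  \beta^{1/z}\ge d^{-1/p}\E|U|\ge\frac{d^{-1/p}}{\sqrt{3t}}\Bigl(\sum_{i\le d}\norm{f(e_i)}^2\Bigr)^{1/2}\ge\frac{d^{1/\max\{2,z\}-1/p}}{\sqrt{3t}}\,\alpha^{1/z}.
\]
Since $n=O(d^2)$, this is the claimed bound on $t$.

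Finally, make the points distinct by multiplying the copies by distinct factors in $[1,1+\tau]$, keeping $X$ symmetric about $0$. Let $f$ be a linear $(\eps_0/2)$-preserving map for the perturbed set. Its one-part partition shows that $\sum_x\norm{f(x)}^z=O(n)$. So the perturbation changes the $z$-th root of every cost, before and after $f$, by $O(\tau n^{1/z})$. For a small enough constant $\tau$, the map $f$ preserves the three unperturbed costs within $1\pm\eps_0$, and the argument above applies.
\end{proof}

\section{AI Disclosure}
This paper, including its proofs, was written by an AI system (Claude, Anthropic).

\end{document}
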